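\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Jump loci of Milnor fibers]
{Cohomology jump loci of Milnor fibers of line arrangements with arbitrary monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

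\begin{abstract}
We describe the non-translated components of the degree $1$ characteristic varieties of the Milnor fiber of any non-concurrent line arrangement, with no hypothesis on the monodromy. Every such component is monodromy invariant. It is either pulled back from a component for the complement, or it comes from a cyclic cover of $\PP^1$ with one of five branching types. In the second case its dimension is at most $9$, and this bound is attained. We also compute the exact dimension of the component associated to a multinet, reduced or not.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

Let $\A=\{L_1,\dots,L_d\}$ be an arrangement of lines in $\PP^2$, with equation $Q=f_1\cdots f_d$. \emph{We assume throughout that the lines do not all pass through one point.} The Milnor fiber $F=\{Q=1\}\subset\C^3$ is a cyclic cover, $p:F\to M$, of the complement $M\subset\PP^2$. The Galois group is generated by the monodromy $h$, which is multiplication by $\exp(2\pi i/d)$.

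For a smooth connected quasi-projective variety $Z$, put $\T(Z)=\Hom(\pi_1(Z),\C^*)$ and
\[
\V_m(Z)=\{\LL\in\T(Z)\mid \dim H^1(Z,\LL)\ge m\},\qquad m\ge1 .
\]
A \emph{non-translated component} of $\V_m(Z)$ will mean an irreducible component of positive dimension that contains $1$. By Arapura's theorem \cite{A}, these components come from \emph{admissible maps}, i.e., morphisms onto smooth curves with connected generic fiber.

Dimca and Papadima \cite{DP} proved two results comparing $F$ with $M$. First, if $h^*=\id$ on $H^1(F)$, then $p^*$ is a bijection between the non-translated components of $\V_m(M)$ and those of $\V_m(F)$ \cite[Theorem 2.8]{DP}. Second, if a component $W$ of $\V_1(M)$ comes from a reduced multinet on $\A$ with $s$ classes, then $p^*(W)$ lies in a strictly larger component, of dimension at least $(s-1)^2$ \cite[Theorem 3.1, Corollary 3.2]{DP}.

Suciu \cite{S2} developed the first result further, still for trivial monodromy. Zuber \cite{Z} and Suciu \cite{S3} used lifted multinet pencils to find non-formal Milnor fibers. On the eigenvalues of $h^*$, see Papadima and Suciu \cite{PS}, and Xie, Yu and Zheng \cite{XYZ}, who showed that their orders are at most $5$. The problem of finding the characteristic varieties of $F$ is discussed in \cite[\S7.4]{S1}. For non-trivial monodromy, we know of no general description of their components. The difficulty is that an admissible map on a Galois cover need not be equivariant, and so need not come from the base.

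\subsection{}\label{ss:one}
Our first result removes the monodromy hypothesis. An admissible map $f:M\to S$ is given by a pencil of plane curves, and $S$ is $\PP^1$ with $b\ge0$ points deleted. Let $k(f)$ be the largest integer $k\ge 2$ for which there is a polynomial identity
\begin{equation}\label{eq:rel}
P_1^{a_1}\cdots P_r^{a_r}=Q\cdot G^k,\qquad 0<a_j<k,\qquad k\mid a_1+\dots+a_r,
\end{equation}
where the $P_j$ are the members of the pencil over distinct points $t_j\in\PP^1$. Let $S_f\to S$ be the (possibly ramified) cyclic cover $y^k=\prod_j(t-t_j)^{a_j}$, for $k=k(f)$. If there is no such identity, put $k(f)=1$ and $S_f=S$. In Section \ref{sec:lifts} we check that $f$ lifts to an admissible map $g_f:F\to S_f$. Set $W_f=g_f^*(\T(S_f))$.

\begin{thm}\label{thma}
For every $m\ge1$, the assignment $f\mapsto W_f$ is a bijection from the admissible maps on $M$ with $\chi(S_f)\le -m$, taken up to isomorphism of the target, onto the non-translated components of $\V_m(F)$. All these components are monodromy invariant. For such a map $f$, the following hold.

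\smallskip\noindent
(i) If $k(f)=1$, then $W_f=p^*(W)$, where $W=f^*(\T(S))$ is a non-translated component of $\V_m(M)$.

\smallskip\noindent
(ii) If $k(f)>1$, then the compactified cover $\overline{S_f}\to\PP^1$ appears in the table below.
\[
\begin{array}{c|c|c|c|c}
k(f)&\text{ramification}&\text{genus}&b&\dim W_f\\ \hline
3&(3,3,3)&1&1\le b\le3&b+1\\
2&(2,2,2,2)&1&1\le b\le4&b+1\\
4&(4,4,2)&1&1\le b\le2&b+1\\
5&(5,5,5)&2&0\le b\le3&\max(4,b+3)\\
4&(4,4,4,4)&3&0\le b\le4&\max(6,b+5)
\end{array}
\]
In particular, a non-translated component of $\V_m(F)$ which is not the pull-back of a component of $\V_m(M)$ has dimension at most $9$. The Hesse arrangement attains this bound.
\end{thm}

When $h^*=\id$ on $H^1(F)$, there are no non-constant maps from $F$ to curves of positive genus, and we recover the bijection of \cite{DP} for arrangements. In general there are components of $\V_1(F)$ that contain no $p^*(W)$; see Example \ref{ex:new}.

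\subsection{}\label{ss:two}
Our second result makes the multinet theorem of \cite{DP} exact, and extends it to all multiplicities. Consider a multinet on $\A$ in the sense of Falk and Yuzvinsky \cite{FY}, with classes $\A_1,\dots,\A_s$, $s\ge 3$, and multiplicities $\mu(i)$ having greatest common divisor $1$. Let $W$ be the associated component of $\V_1(M)$. It has dimension $s-1$.

\begin{thm}\label{thmb}
Let $k\ge1$ be the largest integer for which the congruences
\begin{equation}\label{eq:cong}
a_1+\dots+a_s\equiv0,\qquad a_j\,\mu(i)\equiv1\quad(1\le j\le s,\ i\in\A_j)\pmod k
\end{equation}
have a solution. There is a unique component $W'$ of $\V_1(F)$ containing $p^*(W)$, and
\[
\dim W'=k(s-2)+1 .
\]
Thus $W'\neq p^*(W)$ if and only if $k>1$. If the multinet is reduced, then $\dim W'=(s-1)^2$, and the eigenvalues of $h^*$ on $H^1(F)$ are exactly the $s$-th roots of unity.
\end{thm}

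The main tool is Proposition \ref{prop:common}. It says that any two non-zero holomorphic $1$-forms on a compactification of $F$ are both non-zero over one and the same point of $\A$, of multiplicity at most $5$. This refines the method of \cite{XYZ}. We deduce the monodromy invariance in Section \ref{sec:inv}, and complete both proofs in Section \ref{sec:exc}.

We do not claim that every entry of the table occurs. Our examples belong to the first row, or come from the Hesse arrangement. We have been unable to exclude the other entries; see Question \ref{q}.

\section{Pencils and their lifts}\label{sec:lifts}

We use Arapura's theorem in the following form; see \cite[Proposition V.1.7]{A}, \cite{D} and \cite{DPS}.

\begin{thm}[Arapura]\label{thm:ar}
Let $Z$ be smooth, connected and quasi-projective. Then $g\mapsto g^*(\T(S))$ is a bijection from the admissible maps $g:Z\to S$ with $\chi(S)<0$, up to isomorphism of the target, onto the non-translated components of $\V_1(Z)$. The component of $g$ has dimension $b_1(S)$, and $\dim H^1(Z,\LL)=-\chi(S)$ for all but finitely many of its points $\LL$. Two distinct non-translated components have finite intersection.
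\end{thm}

It follows that the non-translated components of $\V_m(Z)$ are those of $\V_1(Z)$ for which $\chi(S)\le-m$.

Let $f:M\to S$ be admissible. Since $M$ is rational, $S\subseteq\PP^1$, and $f$ is given by a pencil with no fixed component and with irreducible generic member. The $b$ points of $\PP^1\setminus S$ correspond to the members all of whose components belong to $\A$. The next lemma is standard Kummer theory. Identities such as \eqref{eq:rel} are studied, as quasi-toric relations and orbifold pencils, in \cite{CL} and \cite{ACL}.

\begin{lem}\label{lem:lift}
The algebraic closure of $\C(S)$ in $\C(F)$ is $\C(S_f)$, and the induced map $g_f:F\to S_f$ is admissible and $h$-equivariant. Suppose $k=k(f)>1$, and let $k_j=k/\gcd(k,a_j)$ be the ramification index at $t_j$. Then:

\smallskip\noindent
(i) Each line of $\A$ lies in exactly one $P_j$, with a multiplicity $\mu$ such that $a_j\mu\equiv1 \pmod k$. For this $j$, we have $k_j=k$.

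\smallskip\noindent
(ii) If $P_j$ contains no line of $\A$, then $P_j$ is a $k_j$-th power.

\smallskip\noindent
(iii) The points of $\PP^1\setminus S$ are totally ramified, so $S_f$ has $b$ punctures.
\end{lem}

\begin{proof}
Let $K$ be the algebraic closure in question. It is stable under $h$. Its fixed field is $\C(S)$, because $\C(S)$ is algebraically closed in $\C(M)$. So $K/\C(S)$ is cyclic, of some degree $n$ dividing $d$.

Let $\ell$ be a linear form, and choose $y\in K^*$ on which $h$ acts by the same scalar as on $\ell^{-d/n}$. Then $y\ell^{d/n}\in\C(M)$ and $y^n\in\C(S)$. Since $Q=1$ on $F$, the function $y^n$ is the product of $Q/\ell^d$ and an $n$-th power in $\C(M)$. If $n>1$, factoring $y^n$ and reducing the exponents modulo $n$ gives an identity \eqref{eq:rel} with $k=n$.

Conversely, take any identity \eqref{eq:rel}. Comparing the exponents of the irreducible factors on both sides gives (i) and (ii), and (iii) follows from (i). Moreover, the function $\prod_jP_j^{a_j}/P_1^{a_1+\dots+a_r}\in\C(S)$ is a $k$-th power in $\C(F)$. Its $k$-th root has degree $k$ over $\C(S)$, since some $a_j$ is prime to $k$. Hence
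\begin{equation}\label{eq:div}
k\mid n\quad\text{for every identity \eqref{eq:rel}.}
\end{equation}
This proves that $k(f)=n$ and $K=\C(S_f)$. The generic fiber of $g_f$ is connected, because $K$ is algebraically closed in $\C(F)$. The image of $g_f$ is $h$-stable and maps onto $S$, so it is all of $S_f$.
\end{proof}

\section{Holomorphic forms and points of small multiplicity}\label{sec:forms}

The letter $x$ will run over the intersection points of $\A$, and $\nu_x\ge 2$ is the number of lines through $x$. Counting pairs of lines gives
\begin{equation}\label{eq:pairs}
d^2=d+\sum_x\nu_x(\nu_x-1).
\end{equation}
Let $Y$ be the blow-up of $\PP^2$ at all the points $x$. Denote by $E_x$ the exceptional curves, by $\widetilde L_i$ the proper transforms of the lines, and by $H$ the class of a general line. Let $X_0$ be the normalization of $Y$ in $\C(F)$. It is branched over a normal crossing divisor, so its minimal resolution $X\to X_0$ contracts only chains of rational curves. The monodromy acts on $X_0$ and on $X$, and $X_0/\langle h\rangle=Y$. Let $\pi:X\to Y$ be the projection.

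The cover $X_0\to Y$ is totally ramified along each $\widetilde L_i$. The curve over $E_x$ is irreducible, and its smooth model $C_x$ is the cyclic cover of $E_x$ given by
\[
y^{\delta}=(v-v_1)\cdots(v-v_{\nu_x}),\qquad\delta=\gcd(d,\nu_x).
\]
Here the $v_i$ are the directions of the lines through $x$, and $h$ multiplies $y$ by $\eps=\exp(-2\pi i/\delta)$; compare \cite[\S2]{XYZ}. Thus every component of $X_0\setminus F$ is $h$-invariant, and $h^{\nu_x}=\id$ on $C_x$. If $\delta=\nu_x$, the forms $v^a\,dv/y^c$ with $0\le a\le c-2$ and $c<\delta$ are a basis of $H^0(C_x,\Omega^1)$. Hence
\begin{equation}\label{eq:local}
\dim H^0(C_x,\Omega^1)_{\eps^j}=\nu_x-1-j\qquad(\delta=\nu_x,\ 0<j<\nu_x),
\end{equation}
where a subscript denotes an eigenspace of $h^*$. For $\delta=\nu_x=3,4,5$, the genus of $C_x$ is $1,3,6$. For $(\nu_x,\delta)=(4,2)$, the genus is $1$ and the eigenvalue is $-1$. In the other cases with $\nu_x\le5$, the curve $C_x$ is rational.

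Since $X/\langle h\rangle$ is rational, there are no non-zero $h$-invariant holomorphic $1$-forms or $2$-forms on $X$. By \cite[Theorem 4.1]{DP},
\begin{equation}\label{eq:split}
H^1(F)=p^*H^1(M)\oplus H^1(X)
\end{equation}
is a direct sum of pure Hodge structures, of weights $2$ and $1$.

For a holomorphic $1$-form $\omega$ on $X$, let $\Sigma(\omega)$ be the set of points $x$ with $\omega|_{C_x}\ne0$. These points have $\nu_x\ge3$. The following is a variant of the vanishing criterion of \cite{XYZ}.

\begin{lem}\label{lem:nef}
If $\omega\neq0$, then $d^2\le\sum_{x\in\Sigma(\omega)}\nu_x^2$. Equivalently,
\begin{equation}\label{eq:nef}
d+\sum_{x\notin\Sigma(\omega)}\nu_x(\nu_x-1)\le\sum_{x\in\Sigma(\omega)}\nu_x .
\end{equation}
\end{lem}

\begin{proof}
The form $\theta=i\,\omega\wedge\overline\omega$ is closed and semipositive, so the class $\pi_*[\theta]=\alpha H-\sum_x\alpha_xE_x$ is nef. Hence $\sum_x\alpha_x^2\le\alpha^2$. We have $\alpha>0$, because $\omega$ is non-zero on the preimage of a general line.

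Now $\omega$ vanishes on rational curves. Therefore $\alpha_x=0$ for $x\notin\Sigma(\omega)$. For the same reason $\pi_*[\theta]\cdot\widetilde L_i=0$, that is, $\sum_{x\in L_i}\alpha_x=\alpha$. Summing over $i$ and using the Cauchy--Schwarz inequality, we get
\[
d\alpha=\sum_{x\in\Sigma(\omega)}\nu_x\alpha_x\le\alpha\Big(\sum_{x\in\Sigma(\omega)}\nu_x^2\Big)^{1/2}.
\]
The equivalence with \eqref{eq:nef} comes from \eqref{eq:pairs}.
\end{proof}

Next we use balanced metrics, following de Borbon and Panov \cite{BP}. We need this standard consequence of the Kempf--Ness theorem; see \cite[\S2]{BP}. Take $d$ non-zero vectors in a $3$-dimensional complex vector space. Suppose that every subspace of dimension $j=1,2$ contains fewer than $jd/3$ of them. Then, for some Hermitian inner product, the orthogonal projections onto the $d$ lines they span have sum $(d/3)\id$.

\begin{lem}\label{lem:frame}
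Suppose $H^1(X)\ne0$. There is a real positive semidefinite $d\times d$ matrix $(\gamma_{ij})$ with
\[
-\tfrac13\le\gamma_{ij}\le\tfrac23,\qquad\gamma_{ii}=\tfrac23,\qquad\sum_{i,j}\gamma_{ij}=0,
\]
such that for every $x$,
\begin{equation}\label{eq:point}
\sum_{i\ne j,\ x\in L_i\cap L_j}\gamma_{ij}\ge\frac{\nu_x(\nu_x-4)}6 .
\end{equation}
All sums are over ordered pairs.
\end{lem}

\begin{proof}
Choose $\omega\ne0$. Fix an intersection point $z$, and let $u=d-\nu_z\ge1$ be the number of lines that miss $z$. A point $x\neq z$ lies on at least $\nu_x-1$ of these $u$ lines, so $\sum_{x\ne z}(\nu_x-1)(\nu_x-2)\le u^2$. Also $\nu^2\le\frac92(\nu-1)(\nu-2)$ for $\nu\ge3$. Lemma \ref{lem:nef} therefore gives $(\nu_z+u)^2\le\nu_z^2+\frac92u^2$. Hence $\nu_z\le\frac74u$, and $\nu_z<2d/3$. In particular $d>3$.

So the result quoted above applies to $f_1,\dots,f_d$. Let $\Pi_i$ be the orthogonal projection onto $\C f_i$, and put $\gamma_{ij}=\tr(\Pi_i\Pi_j)-\frac13$. This is the Gram matrix of the Hermitian operators $\Pi_i-\frac13\id$, whose sum is zero. Since $0\le\tr(\Pi_i\Pi_j)\le1$, only \eqref{eq:point} remains.

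The operator $T=\sum_{x\in L_i}\Pi_i$ has rank $2$ and trace $\nu_x$, so $\tr T^2\ge\nu_x^2/2$. The left side of \eqref{eq:point} equals $\tr T^2-\nu_x-\nu_x(\nu_x-1)/3$, and the inequality follows.
\end{proof}

Summing \eqref{eq:point} over $x$ and adding the diagonal terms, we obtain
\begin{equation}\label{eq:hirz}
\sum_x\nu_x(4-\nu_x)\ge4d .
\end{equation}
This is the Langer--Bojanowski form of Hirzebruch's inequality; see \cite{P}.

\begin{prop}\label{prop:common}
If $\omega$ and $\omega'$ are non-zero holomorphic $1$-forms on $X$, then
\[
\sum_{x\in\Sigma(\omega)\cap\Sigma(\omega')}\nu_x(6-\nu_x)\ge6d .
\]
In particular, $\Sigma(\omega)\cap\Sigma(\omega')$ contains a point of multiplicity $3$, $4$ or $5$.
\end{prop}

\begin{proof}
Add the inequalities \eqref{eq:nef} for $\omega$ and $\omega'$. The result is $2d+\sum_xw_x\le0$, where $w_x$ equals $2\nu_x(\nu_x-1)$, $\nu_x(\nu_x-2)$ or $-2\nu_x$, according as $x$ lies in none, one or both of the two sets.

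In the first case $w_x\ge\nu_x(4-\nu_x)$, because $\nu_x\ge2$. In the second case the same inequality holds, because $\nu_x\ge3$. In the third case $w_x=\nu_x(4-\nu_x)-\nu_x(6-\nu_x)$. Now apply \eqref{eq:hirz}.
\end{proof}

The next statement contains the bound of \cite{XYZ} on the orders of eigenvalues. It also shows that non-trivial eigenvalues of coprime orders cannot occur together.

\begin{cor}\label{cor:kappa}
Suppose $H^1(X)\ne0$. There is a unique $\kappa\in\{3,4,5\}$ such that $(h^*)^\kappa=\id$ on $H^1(F)$. For every holomorphic $1$-form $\omega\ne0$, the set $\Sigma(\omega)$ contains at least $6d/(\kappa(6-\kappa))$ points of multiplicity $\kappa$.
\end{cor}

\begin{proof}
If an eigenform with eigenvalue $\lambda$ is non-zero on $C_x$, then $\lambda^{\nu_x}=1$. Here $\lambda\ne1$, and $3,4,5$ are pairwise coprime. So $\lambda$ determines $\nu_x$, provided $\nu_x\le5$. By Proposition \ref{prop:common}, this value exists and is the same for any two eigenforms. Call it $\kappa$. The first claim follows from \eqref{eq:split} and the Hodge decomposition.

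An arbitrary $\omega$ is a sum of eigenforms. So a point of $\Sigma(\omega)$ of multiplicity at most $5$ has multiplicity $\kappa$. Apply Proposition \ref{prop:common} with $\omega'=\omega$.
\end{proof}

\section{Monodromy action on the components}\label{sec:inv}

Write $\Omega=H^0(X,\Omega^1)$, and let $\Omega_\lambda$ be the eigenspaces of $h^*$ on it. By a \emph{fibration} we mean a morphism from $X$ onto a smooth projective curve, with connected fibers. We recall three classical facts.

Two independent forms in $\Omega$ with zero wedge product are pulled back by one fibration (Castelnuovo--de Franchis). If $\omega\ne0$ is pulled back by a fibration and $\omega\wedge\omega'=0$, then $\omega'$ is pulled back by it as well. Two fibrations that pull back a common non-zero form have the same fibers, and so differ by an isomorphism of the targets.

\begin{lem}\label{lem:eigen}
Let $\overline g:X\to B$ be a fibration, with $B$ of genus at least $2$. Then $U=\overline g^*H^0(B,\Omega^1)$ contains an eigenvector of $h^*$.
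\end{lem}

\begin{proof}
By Corollary \ref{cor:kappa}, each eigenvalue of $h^*$ on $\Omega$ occurs on $H^0(C_x,\Omega^1)$ for some $x$ with $\nu_x=\kappa$. These eigenvalues are listed in and after \eqref{eq:local}, and they do not depend on the choice of $x$.

\emph{Case $\kappa=3$.} Here $h^*$ is a scalar on $\Omega$.

\emph{Case $\kappa=4$.} Here $\Omega=\Omega_{-i}\oplus\Omega_{-1}$. Since $\dim U\ge2$, it is enough to prove that $\dim\Omega_{-1}\le1$. Suppose $\omega,\omega'\in\Omega_{-1}$ are independent. Their wedge product is invariant, hence zero, so both come from a fibration $X\to B'$. Take $x\in\Sigma(\omega)$ with $\nu_x=4$. Then $C_x$ dominates $B'$, so $\omega$ and $\omega'$ remain independent on $C_x$. But $\dim H^0(C_x,\Omega^1)_{-1}=1$, a contradiction.

\emph{Case $\kappa=5$.} Here $\Omega=\Omega_\eps\oplus\Omega_{\eps^2}\oplus\Omega_{\eps^3}$, with $\eps=\exp(-2\pi i/5)$. Put $V_j=H^1(X,\C)_{\eps^j}$, for $1\le j\le 4$. The field automorphisms of $\C$ act on $H^1(X,\Q)\otimes\C$, and they permute the $V_j$ transitively.

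Suppose first that $\Omega_{\eps^2}$ and $\Omega_{\eps^3}$ are both non-zero. The wedge product of a form in the first space with a form in the second is invariant, hence zero. So both spaces are pulled back by a single fibration $\beta:X\to B'$. The subspace $\beta^*H^1(B')$ is defined over $\Q$, and contains $\Omega_{\eps^2}\oplus\overline{\Omega_{\eps^3}}=V_2$. It is therefore all of $H^1(X)$. Then $\beta$ and $\overline g$ have the same fibers, and $U=\Omega$.

Otherwise $\Omega=\Omega_\eps\oplus\Omega_{\eps^a}$, with $a=2$ or $a=3$. This gives $H^{1,0}(X)=V_1\oplus V_a$ and $H^{0,1}(X)=V_4\oplus V_{5-a}$. The subspace $J=\overline g^*H^1(B)$ is a Hodge substructure, so it is stable under the spectral projector onto $V_1\oplus V_a$. Since $J$ is defined over $\Q$, it is also stable under the Galois conjugate projector onto $V_a\oplus V_4$. The product of the two is the projector onto $V_a$. Conjugating again, we see that $J$ is stable under the projectors onto all the $V_j$. So $J$ and $U=J\cap\Omega$ are $h^*$-invariant.
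\end{proof}

\begin{thm}\label{thm:inv}
Let $g:F\to S'$ be admissible, with $\chi(S')<0$. Then $g\circ h=\sigma\circ g$ for an automorphism $\sigma$ of $S'$. Moreover, $g=g_f$ for an admissible map $f$ on $M$, which is unique up to isomorphism of the target.
\end{thm}

\begin{proof}
Let $B$ be the smooth compactification of $S'$. Suppose that $B$ is rational. Then $H^1(S')$ is pure of weight $2$, so $g^*H^1(S')\subseteq p^*H^1(M)$ by \eqref{eq:split}. Hence $h^*$ fixes the component $g^*(\T(S'))$, and Theorem \ref{thm:ar} provides $\sigma$.

Suppose that $B$ has positive genus. Then $g$ extends to a fibration $\overline g:X\to B$. This map contracts rational curves, so it factors through $X_0$. It suffices to show that $\overline g$ and $\overline g\circ h$ have the same fibers, since the resulting automorphism of $B$ preserves $g(F)=S'$.

If the genus is at least $2$, then $\overline g$ and $\overline g\circ h$ pull back a common non-zero form, by Lemma \ref{lem:eigen}, and we are done.

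If the genus is $1$, there is a point of $B\setminus S'$, as $\chi(S')<0$. The fiber over this point in $X_0$ is a union of components of $X_0\setminus F$, so it is $h$-invariant. Thus $\overline g\circ h$ contracts one full fiber of $\overline g$. All fibers of $\overline g$ are numerically equivalent, so $\overline g\circ h$ contracts each of them. Both maps have connected fibers, so their fibers coincide.

Finally, $g$ induces an admissible map $f:M\to S=S'/\langle\sigma\rangle$. The field $\C(S')$ is finite over $\C(S)$ and algebraically closed in $\C(F)$. So $g=g_f$, by Lemma \ref{lem:lift}. Uniqueness follows from the equality $\C(S)=\C(S_f)\cap\C(M)$.
\end{proof}

\section{The exceptional components}\label{sec:exc}

Fix an admissible map $f:M\to S$ with $k=k(f)>1$ and $\chi(S_f)<0$. Put $B=\overline{S_f}$, and let $\sigma$ be the automorphism of order $k$ induced on $B$ by $h$.

The genus of $B$ is positive. Otherwise the cyclic cover $B\to\PP^1$ would have only two branch points, and Lemma \ref{lem:lift}(iii) would give $\chi(S_f)=2-b\ge0$. So $g_f$ extends to an equivariant morphism $X_0\to B$, which descends to a morphism $\overline f:Y\to\PP^1$.

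Let $\Sigma$ be the set of points $x$ such that $\overline f$ is non-constant on $E_x$. For $x\in\Sigma$, let $n_x$ be the degree of $E_x\to\PP^1$. As $E_x$ lies in no fiber of $\overline f$, every member of the pencil has multiplicity $n_x$ at $x$. We have $\Sigma=\Sigma(\omega)$ for any non-zero form $\omega$ pulled back from $B$. By Corollary \ref{cor:kappa},
\begin{equation}\label{eq:dom}
\text{there is $x\in\Sigma$ with $\nu_x=\kappa$, and then $C_x$ maps equivariantly onto $B$.}
\end{equation}
Since $h^\kappa=\id$ on this curve $C_x$, it follows that $k\mid\kappa$.

One case allowed by \eqref{eq:dom} needs a separate argument. The bound on special fibers in \cite{Y} does not apply to it, since our pencil may have no completely reducible member.

\begin{lem}\label{lem:five}
If $k=5$, then $B$ does not have genus $6$.
\end{lem}

\begin{proof}
Suppose it does. Divide the lines of $\A$ into classes, according to the member $P_j$ that contains them. If $x\notin\Sigma$, all lines through $x$ belong to one class. If $x\in\Sigma$, each class has at most $n_x$ lines through $x$, because these lines meet $E_x$ in distinct points of one fiber of $\overline f$.

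Let $x\in\Sigma$. The curve $C_x/\langle h^5\rangle$ is a $5$-fold cover of $E_x$, totally ramified at $\nu_x$ points. It maps onto $B$ with degree $n_x$. The Riemann--Hurwitz formula gives $4\nu_x-10\ge10n_x$. Hence $\nu_x\ge5$ and
\begin{equation}\label{eq:rh}
\nu_x-2n_x-2\ge\nu_x/5\ge1 .
\end{equation}

Take $(\gamma_{ij})$ from Lemma \ref{lem:frame}. Put $c_{ij}=1$ if $L_i$ and $L_j$ are in the same class, and $c_{ij}=2$ otherwise. The sum of all the $\gamma_{ij}$ is zero, and their sum over the pairs in any one class is non-negative. Therefore
\[
\sum_{i,j}c_{ij}\gamma_{ij}\le0 .
\]
We now bound this sum from below. The diagonal terms contribute $2d/3$. The pairs of lines meeting at a point $x\notin\Sigma$ contribute at least $-\nu_x(\nu_x-1)/3$. At a point $x\in\Sigma$, at most $\nu_x(n_x-1)$ ordered pairs of distinct lines lie in the same class. By \eqref{eq:point} and \eqref{eq:rh}, the contribution of such a point is at least
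\[
\frac{\nu_x(\nu_x-4)}3-\frac23\,\nu_x(n_x-1)=\frac{\nu_x(\nu_x-2n_x-2)}3\ge\frac{\nu_x}3 .
\]
Using \eqref{eq:nef}, we obtain
\[
3\sum_{i,j}c_{ij}\gamma_{ij}\ge2d+\sum_{x\in\Sigma}\nu_x-\sum_{x\notin\Sigma}\nu_x(\nu_x-1)\ge3d>0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thma}]
The bijection, the invariance and part (i) follow from Theorem \ref{thm:ar}, Lemma \ref{lem:lift} and Theorem \ref{thm:inv}. For part (ii), take $x$ as in \eqref{eq:dom}. Since $k\mid\kappa$, we have $2\le k\le5$.

If $k=3$, then $C_x$ has genus $1$. If $k=2$, then $\kappa=4$, and $B$ is dominated by the curve $C_x/\langle h^2\rangle$, which has genus $1$. In both cases $B$ has genus $1$, and Riemann--Hurwitz gives the ramification in the first two rows.

If $k=4$, then $C_x$ has genus $3$. Let $r_4$ and $r_2$ be the numbers of branch points of index $4$ and $2$. The number $r_4$ is even, since $4\mid\sum a_j$, and positive, by Lemma \ref{lem:lift}(i). We have $r_2\le1$ by Lemma \ref{lem:lift}(i) and (ii), because a pencil spanned by two squares has reducible generic member. The genus of $B$ equals $\frac32r_4+r_2-3$, and it lies between $1$ and $3$. Hence $(r_4,r_2)$ is $(2,1)$ or $(4,0)$.

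If $k=5$, then $C_x$ has genus $6$, and $B$ has genus $2(r-2)$, where $r$ is the number of branch points. By Lemma \ref{lem:five}, the map $C_x\to B$ has degree at least $2$. By Riemann--Hurwitz, the genus of $B$ is then at most $3$. So $r=3$.

By Lemma \ref{lem:lift}(iii), $b$ is at most the number of totally ramified points, and $S_f$ has $b$ punctures. Together with $\chi(S_f)<0$ and $\dim W_f=b_1(S_f)$, this gives the last two columns. The Hesse arrangement is treated in Example \ref{ex:known}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmb}]
Put $Q_j=\prod_{i\in\A_j}f_i^{\mu(i)}$. By \cite{FY}, these polynomials lie in a pencil that defines an admissible map $f:M\to S$ with $b=s$, and $W=f^*(\T(S))$. Since $\chi(S_f)\le k(f)\chi(S)<0$, the torus $W'=W_f$ is a component containing $p^*(W)$. It is the only one, by the last statement of Theorem \ref{thm:ar}.

A solution of \eqref{eq:cong} with $k>1$ gives an identity \eqref{eq:rel} with $P_j=Q_j$. So $k\mid k(f)$, by \eqref{eq:div}. This settles the case $k(f)=1$.

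Suppose $k(f)>1$. By Lemma \ref{lem:lift}(iii), all the $Q_j$ occur in the identity \eqref{eq:rel} that defines $S_f$. We claim that no other member occurs. Otherwise the table shows that $s=3$ and that the ramification is $(2,2,2,2)$ or $(4,4,4,4)$. In both cases $\kappa=4$, and all the $\mu(i)$ are odd, by Lemma \ref{lem:lift}(i). The fourth member contains no line of $\A$, so it is a square, by Lemma \ref{lem:lift}(ii). Hence $n_x$ is even for every $x\in\Sigma$. But $n_x$ is also the multiplicity of each $Q_j$ at $x$. So each of the three classes has at least two lines through $x$, and $\nu_x\ge6$ for all $x\in\Sigma$. This contradicts \eqref{eq:dom}.

By the claim and Lemma \ref{lem:lift}(i), the congruences \eqref{eq:cong} are solvable modulo $k(f)$. Thus $k=k(f)$. The claim also shows that $S_f\to S$ is unramified. Therefore $\dim W'=1-\chi(S_f)=k(s-2)+1$.

If the multinet is reduced, \eqref{eq:cong} is solvable exactly for the divisors of $s$. So $k=s$ and $\dim W'=(s-1)^2$. Since $s\ge3$ and $s\mid\kappa$, we have $\kappa=s$. By Corollary \ref{cor:kappa}, all eigenvalues are $s$-th roots of unity. All such roots occur, by \cite[Theorem 3.1(i)]{DP}.
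\end{proof}

\begin{cor}\label{cor:final}
(i) Every morphism from $F$ to a curve of geometric genus at least $4$ is constant.

\smallskip\noindent
(ii) Every irreducible component of $\V_1(F)$ of dimension at least $10$, whether or not it contains $1$, is a translate of $p^*(W)$ for a non-translated component $W$ of $\V_1(M)$.

\smallskip\noindent
(iii) If $\A$ has fewer than $3d/4$ points of multiplicity $4$, and fewer than $6d/5$ points of multiplicity $5$, then only the first row of the table can occur.
\end{cor}

\begin{proof}
For (i), apply Theorem \ref{thm:inv} and the table to the Stein factorization of the morphism. For (ii), recall that a positive-dimensional component of $\V_1(F)$ is a translate of $g^*(\T(S'))$, for an admissible map $g:F\to S'$; see \cite{A}, \cite{ACM}. If $b_1(S')\ge10$, then $\chi(S')<0$, and Theorem \ref{thma} applies. Part (iii) follows from Corollary \ref{cor:kappa}, since $k(f)\mid\kappa$.
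\end{proof}

\begin{ex}\label{ex:known}
The four triangles in the Hesse pencil $\langle x^3+y^3+z^3,\,xyz\rangle$ form a reduced multinet with $s=4$. By Theorem \ref{thmb} and its proof, $k(f)=4$, the curve $S_f$ has genus $3$, and $\dim W_f=9$. So the bounds in Theorem \ref{thma} and Corollary \ref{cor:final}(i), (ii) are optimal.

The polynomials $x^n(y^n-z^n)$, $y^n(z^n-x^n)$ and $z^n(x^n-y^n)$ define a multinet with $k=\gcd(3,n-1)$. So $\dim W'=4$ if $n\equiv1\pmod3$, which is the case considered in \cite[Remark 3.4(iii)]{DP}. For all other $n$, we have $W'=p^*(W)$.
\end{ex}

\begin{ex}\label{ex:new}
Consider the following pencil, which is of the kind constructed in \cite{BY}:
\begin{gather*}
P_1=(x^3-z^3)(y^3-2z^3),\qquad P_2=(x^3-2z^3)(y^3-z^3),\\
P_3=P_1-P_2=z^3(y^3-x^3).
\end{gather*}
Its generic member is irreducible, since $P_1$ and $P_2$ are coprime and meet transversally at $(1:1:1)$. Let $\A$ be given by $Q=P_1P_2P_3/z^3$. The pencil defines an admissible map $f:M\to\C^*$, and $P_1P_2P_3=Qz^3$ is an identity \eqref{eq:rel}. So $S_f$ covers an elliptic curve with two punctures, and $3\mid k(f)$. By the table, $k(f)=3$ and $\dim W_f=3$.

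Since $\chi(\C^*)=0$, the map $f$ is not associated to a non-translated component $W$ of $\V_1(M)$. By Theorems \ref{thma} and \ref{thm:ar}, $W_f$ contains no torus $p^*(W)$. Thus, without the monodromy hypothesis, the injection $W\mapsto W'$ on non-translated components need not be surjective.
\end{ex}

\begin{rk}\label{rk:rank}
Let $\A$ be a central hyperplane arrangement of rank at least $3$. A generic $3$-dimensional section does not change $\pi_1(M)$, $\pi_1(F)$ or the monodromy action on $\T(F)$. So the monodromy invariance of the non-translated components, and the bound $9$ in Theorem \ref{thma}, hold for $\A$ as well.
\end{rk}

\begin{question}\label{q}
Is the Hesse pencil the only admissible map with $k(f)>1$ and $\chi(S_f)<0$ that does not belong to the first row of the table? A positive answer would lower the bound $9$ to $4$ for all other line arrangements. The row $(5,5,5)$ would be excluded by \cite[Conjecture 1.9]{PS}.
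\end{question}

\begin{thebibliography}{00}

\bibitem{A} D.~Arapura,
{\em Geometry of cohomology support loci for local systems.} I,
J. Algebraic Geom. \textbf{6} (1997), 563--597.

\bibitem{ACL} E.~Artal Bartolo, J.~I.~Cogolludo-Agust\'{\i}n, A.~Libgober,
{\em Albanese varieties of cyclic covers of the projective plane and orbifold pencils},
Nagoya Math. J. \textbf{227} (2017), 189--213.

\bibitem{ACM} E.~Artal Bartolo, J.~I.~Cogolludo-Agust\'{\i}n, D.~Matei,
{\em Characteristic varieties of quasi-projective manifolds and orbifolds},
Geom. Topol. \textbf{17} (2013), 273--309.

\bibitem{BY} J.~Bartz, S.~Yuzvinsky,
{\em Multinets in $\PP^2$}, {\tt arXiv:1312.2987}.

\bibitem{BP} M.~de Borbon, D.~Panov,
{\em The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections},
preprint {\tt arXiv:2601.15430}.

\bibitem{CL} J.~I.~Cogolludo-Agust\'{\i}n, A.~Libgober,
{\em Mordell--Weil groups of elliptic threefolds and the Alexander module of plane curves},
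J. Reine Angew. Math. \textbf{697} (2014), 15--55.

\bibitem{D} A.~Dimca,
{\em Characteristic varieties and constructible sheaves},
Rend. Lincei Mat. Appl. \textbf{18} (2007), 365--389.

\bibitem{DP} A.~Dimca, S.~Papadima,
{\em Finite Galois covers, cohomology jump loci, formality properties, and multinets},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{10} (2011), 253--268; {\tt arXiv:0906.1040}.

\bibitem{DPS} A.~Dimca, S.~Papadima, A.~I.~Suciu,
{\em Topology and geometry of cohomology jump loci},
Duke Math. J. \textbf{148} (2009), 405--457.

\bibitem{FY} M.~Falk, S.~Yuzvinsky,
{\em Multinets, resonance varieties, and pencils of plane curves},
Compositio Math. \textbf{143} (2007), 1069--1088.

\bibitem{PS} S.~Papadima, A.~I.~Suciu,
{\em The Milnor fibration of a hyperplane arrangement: from modular resonance to algebraic monodromy},
Proc. London Math. Soc. \textbf{114} (2017), 961--1004.

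\bibitem{P} P.~Pokora,
{\em Hirzebruch-type inequalities viewed as tools in combinatorics},
{\tt arXiv:1808.09167}.

\bibitem{S1} A.~I.~Suciu,
{\em Around the tangent cone theorem}, {\tt arXiv:1502.02279}.

\bibitem{S2} A.~I.~Suciu,
{\em Milnor fibrations of arrangements with trivial algebraic monodromy},
{\tt arXiv:2402.03619}.

\bibitem{S3} A.~I.~Suciu,
{\em Hyperplane arrangements with non-formal Milnor fibers},
preprint {\tt arXiv:2603.07301}.

\bibitem{XYZ} B.~Xie, C.~Yu, Z.~Zheng,
{\em Monodromy eigenvalues of Milnor fibers for line arrangements},
preprint {\tt arXiv:2609.06416}.

\bibitem{Y} S.~Yuzvinsky,
{\em A new bound on the number of special fibers in a pencil of curves},
Proc. Amer. Math. Soc. \textbf{137} (2009), 1641--1648.

\bibitem{Z} H.~Zuber,
{\em Non-formality of Milnor fibres of line arrangements},
Bull. London Math. Soc. \textbf{42} (2010), 905--911.

\end{thebibliography}
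\end{document}
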